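\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,eucal,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PsExp}{PsExp}
\DeclareMathOperator{\UCP}{UCP}

\begin{document}

\title[Unique Pseudo-Expectations without Type Decomposition]{Unique Pseudo-Expectations for $W^*$-Inclusions\\ without Type Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

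\begin{abstract}
Let $\D$ be an abelian von Neumann subalgebra of a von Neumann algebra $\M$ with separable predual. Pitts and Zarikian showed that $(\M,\D)$ has a unique pseudo-expectation exactly when $\D$ is a MASA containing abelian projections of $\M$ with sum $1$, and that ultrapowers of singular MASAs make separability indispensable. Their proof depends on theorems of Akemann--Sherman, Popa--Vaes and Popa, and through them on separate arguments for the various types of von Neumann algebras. We give a short proof which uses none of these theorems. It treats all types at once, and requires only the predual of $\D$ to be separable. The ultrapower statement is proved directly, for every MASA. Along the way we obtain one-paragraph proofs of the Krein--Milman theorem and the relative commutant theorem for pseudo-expectations.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the proof of the Pitts--Zarikian characterization of von Neumann algebra inclusions with a unique pseudo-expectation. Throughout, a \emph{$C^*$-inclusion} $(\C,\D)$ consists of a unital $C^*$-algebra $\C$ and a $C^*$-subalgebra $\D$ containing its unit. We speak of a \emph{$W^*$-inclusion} when $\D$ is a von Neumann subalgebra of a von Neumann algebra. Following Pitts \cite{Pitts}, a unital completely positive (ucp) map from $\C$ to the injective envelope $I(\D)$ is called a \emph{pseudo-expectation} if it fixes $\D$ pointwise. These maps form a nonempty convex set $\PsExp(\C,\D)$, and the \emph{unique pseudo-expectation property} says that this set has one element.

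\subsection{The Characterization}

Recall that a projection $p \in \M$ is \emph{abelian} if $p\M p$ is commutative. We prove the following theorem.

\begin{theorem} \label{main} \hfill
\begin{enumerate}
\item Suppose that $(\M,\D)$ is a $W^*$-inclusion, where $\D$ is abelian and $\D_*$ is separable. The pseudo-expectation is unique if and only if $\M$ is of type $I$ and $\D$ is a MASA containing abelian projections $p_t$ of $\M$ with $\sum_t p_t = 1$. In that case it is the faithful normal conditional expectation $x \mapsto \sum_t p_txp_t$.
\item Suppose that $\D$ is a MASA in a $II_1$ factor $\M$, and that $\omega$ is a free ultrafilter on $\mathbb N$. The only pseudo-expectation for the inclusion of tracial ultrapowers $(\M^\omega,\D^\omega)$ is the faithful normal trace-preserving conditional expectation.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~5.6]{PZ} with weaker hypotheses: there $\M_*$ is separable in (i), and $\D$ is singular in (ii). Statement (i) is the characterization, and (ii) shows that it fails without separability. We also reprove two other principal results of that paper, the Krein--Milman theorem \cite[Thm.~3.18]{PZ} and the relative commutant theorem \cite[Thm.~5.3]{PZ}.

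\subsection{Earlier Proofs}

The difficult implication in (i) is ``only if''. For $\M = B(\ell^2)$ it goes back to Kadison and Singer \cite{KS}. In \cite{PZ} it is reduced to the case of a MASA, and the remainder is quoted from two sources.
\begin{itemize}
\item Akemann and Sherman \cite{AS} prove that a unique conditional expectation onto a singly generated MASA is normal. They then settle types $I$ and $II$ separately, using Tomiyama's description of the MASAs with normal expectation and the comparison theory of projections inside a MASA.
\item Popa and Vaes \cite[Thm.~3.3]{PV} start from that normality theorem and construct singular conditional expectations. They distinguish type $II$, type $III_1$, and type $III$ with no $III_1$ summand.
\end{itemize}
We know of no other proof in the literature. Statement (ii) is deduced in \cite{PZ} from Popa's paving theorem for ultrapowers of singular MASAs \cite[Thm.~0.1]{Popa}, which rests on asymptotic freeness. For arbitrary MASAs it follows from the paving theorem in the recent preprint \cite{OpenAI}. Paving is a stronger conclusion than (ii), and we do not prove it.

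\subsection{The Present Proof}

Suppose that $\D$ is a MASA containing no nonzero abelian projection. We show that every faithful normal state on $\D$ has extensions giving mass more than $1/9$ to arbitrarily small projections of $\M$ (Proposition \ref{concentrate}). Baire's theorem then rules out uniqueness. Concentrated extensions are also the tool in the $II_1$ argument of \cite[Lemma 4.3]{AS}, suggested by Popa, where they are built from a trace and matrix units. The new point is that they can be obtained in any von Neumann algebra by estimating a single inner product in the standard form. Beyond the existence of the standard form, no modular theory is needed. Nor do we need direct integrals, a division into types, or a preliminary proof of normality.

The proof of (i) is complete at the end of Section \ref{W section}. Section \ref{ultra section} is independent of it. There we prove (ii) by constructing one projection with a small compression, in place of a paving.

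\section{Some General Theory}

\subsection{Standard Facts}

In addition to basic von Neumann algebra theory \cite{Takesaki}, we use the following facts. We write $\rho_\xi(x) = \langle x\xi,\xi \rangle$.
\begin{enumerate}
\item[(\textsf{F1})] Pseudo-expectations are $\D$-bimodule maps. If $\D$ is abelian, then so is $I(\D)$; positive maps into $I(\D)$ are then completely positive, and every nonempty subset of $I(\D)_{sa}$ with a lower bound has an infimum. If $\D$ is an abelian von Neumann algebra, then $I(\D) = \D$, so that pseudo-expectations are conditional expectations. See \cite{Hamana,Paulsen}.
\item[(\textsf{F2})] Every von Neumann algebra $\M$ has a \emph{standard form} \cite{Haagerup}. Thus it acts on a Hilbert space $\H$ with an antiunitary involution $J$ such that $J\M J = \M'$ and $JzJ = z^*$ for central $z$, and every element of $\M_*^+$ equals $\rho_\xi$ for some $\xi = J\xi$.
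\item[(\textsf{F3})] Every normal positive functional on an abelian von Neumann algebra $\A \subseteq B(\H)$ is a vector functional. (Cut down by its support, the algebra is $\sigma$-finite and so has a separating vector. Now apply the Radon--Nikodym theorem.)
\end{enumerate}

\subsection{Extreme Pseudo-Expectations}

For a $C^*$-inclusion $(\C,\D)$ with $\D$ abelian, put
\[
 u(x) = \inf_{I(\D)}\{b \in \D_{sa}: b \geq x\}, \qquad x \in \C_{sa}.
\]
By positivity, $\Phi \leq u$ on $\C_{sa}$ for every pseudo-expectation $\Phi$. To attain this bound we run the Hahn--Banach argument, always choosing the largest available value. The device comes from the theory of positive operators, where it is due to Lipecki \cite{Lipecki}.

\begin{lemma} \label{attained}
For each $x \in \C_{sa}$ there is an extreme point $\Psi$ of $\PsExp(\C,\D)$ with $\Psi(x) = u(x)$.
\end{lemma}

\begin{proof}
For a real subspace $\D_{sa} \subseteq S \subseteq \C_{sa}$, let $K(S)$ be the set of positive linear maps $S \to I(\D)_{sa}$ fixing $\D_{sa}$. Given $\Psi \in \Ext(K(S))$ and $y \in \C_{sa} \setminus S$, extend $\Psi$ linearly to $S + \mathbb Ry$ by sending $y$ to
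\[
 a = \inf\{\Psi(s): s \in S,\ s \geq y\}.
\]
The extension is positive, since $s \geq y$ implies $\Psi(s) \geq a$ and $s \leq y$ implies $\Psi(s) \leq a$. It is also extreme. Indeed, if it is the midpoint of two elements of $K(S + \mathbb Ry)$, then both restrict to $\Psi$, so both are at most $a$ at $y$, so both equal $a$ there. Extremality clearly passes to unions of chains of extensions. Start with the inclusion map on $\D_{sa}$, adjoin $x$ first (if $x \notin \D$), and apply Zorn's lemma. The complexification of the resulting map is the required pseudo-expectation, by (\textsf{F1}).
\end{proof}

\begin{corollary}[{\cite[Thms.~3.16 and 3.18]{PZ}}] \label{KM}
If $\D$ is abelian, then $\PsExp(\C,\D)$ has extreme points, their pointwise supremum on $\C_{sa}$ is $u$, and
\[
 \PsExp(\C,\D) = \{\Phi \in \UCP(\C,I(\D)): \Phi \leq u \text{ on } \C_{sa}\}.
\]
The pseudo-expectation is unique iff the extreme pseudo-expectation is unique, iff $u(x) + u(-x) = 0$ for all $x \in \C_{sa}$.
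\end{corollary}

\begin{proof}
A linear map $\Phi \leq u$ satisfies $-u(-x) \leq \Phi(x) \leq u(x)$. Hence it fixes $\D$, and it is unique if the two bounds always agree. If there is only one extreme point $\Psi$, then $u = \Psi$ by Lemma \ref{attained}, so the bounds do agree. The other assertions are immediate from the lemma.
\end{proof}

\subsection{The Relative Commutant}

The next result is proved in \cite{PZ} by means of $C^*$-norms on tensor products over the center. It is enough to adjoin one projection to $\D$.

\begin{theorem}[{\cite[Thm.~5.3]{PZ}}] \label{commutant}
If a $W^*$-inclusion $(\M,\D)$ has a unique pseudo-expectation $\Phi$, then $\D' \cap \M = Z(\D)$. In particular, if $\D$ is abelian, then it is a MASA.
\end{theorem}

\begin{proof}
Let $e \in \D' \cap \M$ be a projection. The kernel of the normal homomorphism $d \mapsto de$ on $\D$ is $\D(1-z)$ for a projection $z \in Z(\D)$, and $z \geq e$. The formula
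\[
 ae + b(1-e) \mapsto az + b(1-z), \qquad a, b \in \D,
\]
is well defined, because $ae = 0$ implies $az = 0$, and $1-z \leq 1-e$. It gives a $*$-homomorphism $\D e + \D(1-e) \to \D$ fixing $\D$. By injectivity this extends to a pseudo-expectation, which must be $\Phi$. So $\Phi(e)$ lies in $\D$ and dominates $e$. The same argument for $1-e$ gives $1 - \Phi(e) \geq 1-e$. Therefore $e = \Phi(e) \in \D$.
\end{proof}

\section{$W^*$-Inclusions} \label{W section}

In this section we prove Theorem \ref{main} (i). In the first two subsections $\M$ is any von Neumann algebra in standard form, $\Z$ is its center, and
\begin{equation} \label{standing}
 \text{$\D \subseteq \M$ is a MASA containing no nonzero abelian projection of $\M$.}
\end{equation}
Note that $\Z \subseteq \D$. Also, every nonzero projection $q \in \D$ dominates orthogonal projections $e, f \in \D$ with $e\M f \neq 0$. Otherwise $q\M q$ would commute with every projection of $\D$, and so would be contained in $\D$.

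\subsection{Partitions and Couplings}

The first lemma is a form of Maharam's lemma \cite{Maharam}. We prove it by Lindenstrauss's extreme point method \cite{Lindenstrauss}.

\begin{lemma} \label{partition}
Let $\phi$ be a faithful normal state on $\D$, and let $n \geq 1$. There are projections $e_1, \dots, e_n \in \D$ with sum $1$ such that $\phi(e_iz) = \phi(z)/n$ for all $z \in \Z$ and all $i$.
\end{lemma}

\begin{proof}
Let $F:\D \to \Z$ be the $\phi$-preserving conditional expectation. Take an extreme point of the nonempty weak* compact convex set
\[
 \Bigl\{(h_1,\dots,h_n) \in \D_+^n: \sum_i h_i = 1,\ F(h_i) = 1/n \text{ for all } i\Bigr\}.
\]
It suffices to show that $h_ih_j = 0$ for $i \neq j$. If not, then $h_i, h_j \geq \delta q$ for some $\delta > 0$ and some nonzero projection $q \in \D$. Choose $e, f \leq q$ as above and put $d = eF(f) - fF(e)$, so that $-q \leq d \leq q$ and $F(d) = 0$. The support of $F(f)$ is central and dominates $f$, so it is not orthogonal to $e$. Thus $d \neq 0$. Replacing $(h_i,h_j)$ by $(h_i \pm \delta d, h_j \mp \delta d)$ contradicts extremality.
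\end{proof}

The second lemma produces a vector with prescribed left and right marginals.

\begin{lemma} \label{coupling}
If normal states $\alpha, \beta$ on $\D$ agree on $\Z$, then there is $\zeta \in \H$ with $\rho_\zeta|_{\D} = \alpha$ and $\rho_{J\zeta}|_{\D} = \beta$.
\end{lemma}

\begin{proof}
On the abelian von Neumann algebra $\A = (\D \cup J\D J)''$, consider the normal positive functionals $\mu$ for which
\[
 \alpha'(d) := \alpha(d) - \mu(d) \geq 0 \quad\text{and}\quad \beta'(d) := \beta(d) - \mu(Jd^*J) \geq 0, \qquad d \in \D_+.
\]
Increasing nets of such functionals converge in norm, so there is a maximal one, $\mu$. By (\textsf{F3}), it suffices to show that its defects $\alpha'$ and $\beta'$ vanish.

Suppose not. The defects agree on $\Z$, so their supports $e, f \in \D$ have the same nonzero central support. This is also the central support of $JfJ \in \M'$, so $eJfJ \neq 0$. Pick $\xi \neq 0$ in the range of $eJfJ$. By the Radon--Nikodym theorem, there are projections $e_k \uparrow e$ and $f_k \uparrow f$ in $\D$ with
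\[
 \rho_\xi(e_kd) \leq k\alpha'(d) \quad\text{and}\quad \rho_{J\xi}(f_kd) \leq k\beta'(d), \qquad d \in \D_+.
\]
For large $k$ the vector $\xi_k = e_kJf_kJ\xi$ is nonzero, and $\mu + k^{-1}\rho_{\xi_k}|_{\A}$ contradicts maximality.
\end{proof}

\subsection{Concentrated Extensions}

The following proposition replaces the case analysis of \cite{AS,PV}.

\begin{proposition} \label{concentrate}
Assume \eqref{standing}, and let $\phi$ be a faithful normal state on $\D$. For every $\psi \in \M_*^+$ there are a normal state $\rho$ on $\M$ extending $\phi$ and a projection $r \in \M$ such that
\[
 \rho(r) > \psi(r) + 1/9.
\]
\end{proposition}

\begin{proof}
Suppose this fails for $\psi = \rho_\xi$, where $\xi = J\xi$. We claim that for $\eta \in \H$,
\begin{equation} \label{approx}
 \rho_\eta|_{\D} = \phi \implies \|\eta - y'\xi\| \leq 1/3 \text{ for some } y' \in \Ball(\M').
\end{equation}
Indeed, the positive part of $\rho_\eta - \psi \in \M_*$ has norm at most $1/9$. So $\rho_\eta \leq \rho_\xi + \rho_\theta$ on $\M$, for some $\theta \in \H$ with $\|\theta\| \leq 1/3$. The map $x\xi \oplus x\theta \mapsto x\eta$ ($x \in \M$), extended by zero on the orthogonal complement of its domain, is then an $\M$-linear contraction $\H \oplus \H \to \H$. Hence $\eta = y'\xi + w'\theta$ with $y', w' \in \Ball(\M')$, which proves \eqref{approx}.

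Fix $n$, and take $e_1, \dots, e_n$ from Lemma \ref{partition}. Lemma \ref{coupling} gives unit vectors $\zeta_i$ with
\[
 \rho_{\zeta_i}|_{\D} = n\phi(e_i\,\cdot\,) \quad\text{and}\quad \rho_{J\zeta_i}|_{\D} = \phi.
\]
In particular $\zeta_i \in e_i\H$. Apply \eqref{approx} to $J\zeta_i$ to obtain $y_i' \in \Ball(\M')$, and put $y_i = e_iJy_i'J \in \M$. Then
\[
 \|\zeta_i - y_i\xi\| \leq 1/3 \quad\text{and}\quad \sum_i \|y_i^*\xi\|^2 \leq \sum_i \|e_i\xi\|^2 = \|\xi\|^2.
\]
By the parallelogram law, after changing the signs of some pairs $(\zeta_i,y_i)$ we have $\|\sum_i y_i^*\xi\| \leq \|\xi\|$. Set
\[
 \eta = \frac{1}{\sqrt n}\sum_i \zeta_i \quad\text{and}\quad y = \frac{1}{\sqrt n}\sum_i y_i.
\]
The spaces $e_i\H$ are orthogonal and $\D$-invariant, so $\|\eta - y\xi\| \leq 1/3$ and $\rho_\eta|_{\D} = \phi$. By \eqref{approx} again, $\|\eta - y'\xi\| \leq 1/3$ for some $y' \in \Ball(\M')$. Since $\|\eta\| = 1$ and $y^*$ commutes with $y'$,
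\[
 1 - \frac13 - \frac13 - \frac19 \leq |\langle y\xi, y'\xi \rangle| = |\langle (y')^*\xi, y^*\xi \rangle| \leq \frac{\|\xi\|^2}{\sqrt n}.
\]
This is false for large $n$.
\end{proof}

\subsection{Characterization: Abelian Subalgebras with Separable Predual}

We finish with a category argument. The compression used in its last step is familiar from the noncommutative Vitali--Hahn--Saks theorem (see \cite{Akemann} and \cite[\S III.5]{Takesaki}).

\begin{proof}[Proof of Theorem \ref{main} (i)]
($\Leftarrow$) The abelian algebra $p_t\M p_t$ has $\D p_t$ as a MASA, so the two coincide. Thus any conditional expectation $\Phi$ satisfies $\Phi(x)p_t = \Phi(p_txp_t) = p_txp_t$. Hence $\Phi(x) = \sum_t p_txp_t$, and this map is normal and faithful.

($\Rightarrow$) Let $\Phi$ be the unique pseudo-expectation. By Theorem \ref{commutant}, $\D$ is a MASA. Let $\{p_t\} \subseteq \D$ be a maximal orthogonal family of nonzero abelian projections of $\M$, and put $p = 1 - \sum_t p_t$. If $p = 0$, then $\M$ is of type $I$ and we are done. Suppose $p \neq 0$. A conditional expectation $\Psi:p\M p \to \D p$ extends to the conditional expectation $x \mapsto \Psi(pxp) + \Phi(x)(1-p)$ on $\M$, so it too is unique. Passing to this corner, we may assume \eqref{standing}.

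Let $\epsilon = 1/20$, and give $B = \Ball(\M_{sa})$ the weak* topology. Since $\D_*$ is separable, some sequence $(\phi_j)$ of faithful normal states is norm dense in the normal state space of $\D$. For $j, k \in \mathbb N$, put
\[
 B_{j,k} = \{x \in B: -k \leq a \leq x \leq b \leq k \text{ and } \phi_j(b-a) \leq \epsilon \text{ for some } a, b \in \D_{sa}\}.
\]
These sets are closed, by weak* compactness of the balls of $\D$. They also cover $B$. Indeed, for $x \in B$ we have $u(x) + u(-x) = 0$ by Corollary \ref{KM}, so there are $a, b \in \D_{sa}$ with $a \leq x \leq b$ and $b - a \not\geq \epsilon 1$. Then $\phi_j(b-a) < \epsilon$ for some $j$.

By Baire's theorem for compact Hausdorff spaces, some $B_{j,k}$ has an interior point $x$ relative to $B$. Any two states on $\M$ extending $\phi_j$ differ by at most $\epsilon$ at each point of $B_{j,k}$, since both values lie in the corresponding interval $[\phi_j(a),\phi_j(b)]$.

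For each $\psi$ in the directed set $\M_*^+$, Proposition \ref{concentrate} provides a normal state $\rho^\psi$ extending $\phi_j$ and a projection $r_\psi$ with
\[
 1 \geq \rho^\psi(r_\psi) > \psi(r_\psi) + 1/9.
\]
If $\chi \in \M_*^+$ and $\psi \geq m\chi$, then $\chi(r_\psi) \leq 1/m$. So $r_\psi \to 0$ $\sigma$-strongly. The elements $x_\psi = (1-r_\psi)x(1-r_\psi)$ and $x_\psi + r_\psi$ belong to $B$ and converge to $x$, so eventually both belong to $B_{j,k}$. Fix a normal state $\rho$ extending $\phi_j$. Comparing $\rho^\psi$ with $\rho$ at these two elements, we eventually have
\[
 1/9 < \rho^\psi(r_\psi) \leq \rho(r_\psi) + 2\epsilon.
\]
The right-hand side tends to $1/10$, a contradiction.
\end{proof}

\section{Examples: Ultrapowers} \label{ultra section}

In this section we prove Theorem \ref{main} (ii). Let $\D$ be a MASA in a $II_1$ factor $(\M,\tau)$, and let $E$ be the trace-preserving conditional expectation onto $\D$. It is standard that $\D$ is diffuse, that $\D^\omega$ is a MASA in the $II_1$ factor $\M^\omega$, and that projections in either ultrapower lift to sequences of projections \cite[Appendix A]{SinclairSmith}.

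For a finite partition $P$ of $1$ into projections of $\D$, write $E_P(x) = \sum_{g \in P} gxg$. As $P$ is refined,
\begin{equation} \label{pinch}
 \|E_P(x) - E(x)\|_1 \to 0, \qquad x \in L^1(\M).
\end{equation}
Indeed, the $E_P$ are decreasing orthogonal projections on $L^2(\M)$. For $x \in \M$, the limit of $E_P(x)$ lies in $\D' \cap \M = \D$ and has expectation $E(x)$, so it equals $E(x)$. The general case follows because all these maps are $L^1$-contractions.

The next lemma is a tracial analogue of the Kashin--Tzafriri column selection theorem. Its proof combines Popa's technique of patching small projections \cite{Popa} with the upper barrier of Batson, Spielman and Srivastava \cite{BSS}. For matrices, the barrier was applied to column selection by Youssef \cite{Youssef}.

\begin{lemma} \label{selection}
Let $0 < \gamma, \delta \leq 1$ and $c = \gamma^2/64$. Let $p \in \D$ and $r \in \M$ be projections with $\tau(p) \geq \gamma$ and $\tau(r) \leq c$. Then there are projections $q \in \D$ and $f \in \M$ such that
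\[
 f \leq q \leq p, \quad \tau(q) = c, \quad \tau(q-f) \leq \delta, \quad\text{and}\quad \|frf\| \leq \gamma/2.
\]
\end{lemma}

\begin{proof}
We may assume $r \neq 0$. All inverses are taken in $r\M r$. Put $t(q) = \gamma/4 + 16\tau(q)/\gamma$. Call a pair of projections $(q,f) \in \D \times \M$ \emph{admissible} if
\[
 f \leq q \leq p, \quad \tau(q) \leq c, \quad \tau(q-f) \leq \delta\tau(q), \quad \|rfr\| \leq t(q),
\]
and the operators $R_s = ((t(q)+s)r - rfr)^{-1}$ satisfy $\tau(R_s) \leq \gamma/16$ for all $s > 0$. The pair $(0,0)$ is admissible. So is the supremum of a chain of admissible pairs, since for fixed $s$ the operators $R_s$ are bounded by $1/s$ and converge strongly. Let $(q,f)$ be maximal. If $\tau(q) = c$, then $\|frf\| = \|rfr\| \leq \gamma/2$, as required. Assuming $\tau(q) < c$, we enlarge the pair.

As $s \downarrow 0$, the $R_s$ increase to some $R \in L^1(\M)_+$ with $\tau(R) \leq \gamma/16$. For $0 < s' < s$ we have $R_{s'} - R_s = (s-s')R_{s'}R_s \geq (s-s')R_s^2$. Hence
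\begin{equation} \label{slack}
 \tau(R_s) + s\tau(R_s^2) \leq \gamma/16.
\end{equation}
By Markov's inequality, the projection $p_0 = (p-q)1_{[0,1/4]}(E(R))$ has trace at least $\gamma - c - \gamma/4 \geq \gamma/2$. Using \eqref{pinch}, partition $p_0$ into projections $g_1, \dots, g_m \in \D$ with
\[
 \sum_i \|g_i(R - E(R))g_i\|_1 \leq \delta\gamma/32.
\]
Refinement does not increase this sum. As $\D$ is diffuse, we may therefore assume that $2/m \leq c - \tau(q)$, and that the traces $\tau(g_i)$ are within a factor $2$ of each other. Then $\gamma/(4m) \leq \tau(g_i) \leq 2/m$. Put $s = 4/m$. Fewer than half of any $m$ nonnegative numbers exceed twice their mean, so some $g = g_i$ satisfies both
\begin{equation} \label{choice}
 \|g(R - E(R))g\|_1 \leq \delta\tau(g)/4 \quad\text{and}\quad 2\tau(gR_s^2) \leq s\tau(R_s^2).
\end{equation}
Let $k = 1_{(1/2,\infty)}(gR_sg)$ and $h = g - k$. Then
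\[
 \tau(k)/2 \leq \tau(kR_s) \leq \tau(kR) \leq \tau(k)/4 + \delta\tau(g)/4,
\]
so $\tau(g-h) \leq \delta\tau(g)$. The positive operator $Y = R_s^{1/2}hR_s^{1/2}$ has norm $\|hR_sh\| \leq 1/2$, whence $(r-Y)^{-1} \leq r + 2Y$. Therefore
\[
 T := (t(q)+s)r - r(f+h)r = R_s^{-1/2}(r-Y)R_s^{-1/2}
\]
is positive and invertible, with $T^{-1} \leq R_s + 2R_sgR_s$. By \eqref{slack} and \eqref{choice}, $\tau(T^{-1}) \leq \gamma/16$. Since $t(q+g) \geq t(q) + s$, the pair $(q+g,f+h)$ is admissible. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We keep the notation $\tau$, $E$, $E_P$ for the inclusion $(\M^\omega,\D^\omega)$. Let $\Phi:\M^\omega \to \D^\omega$ be a conditional expectation. Let $0 < \gamma \leq 1$, let $r \in \M^\omega$ be a projection with $\tau(r) < \gamma^2/64$, and put $p = 1_{[\gamma,1]}(\Phi(r))$.

Suppose $\tau(p) > \gamma$. Lift $p$ and $r$ to sequences of projections $p_n \in \D$ and $r_n \in \M$. For $\omega$-almost every $n$, Lemma \ref{selection} applies to them with $\delta = 1/n$. The resulting sequences $(q_n)$ and $(f_n)$ represent the same nonzero projection $q \leq p$ of $\D^\omega$, and $\|qrq\| \leq \gamma/2$. But $\Phi(qrq) = q\Phi(r) \geq \gamma q$, which is impossible.

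So $\tau(p) \leq \gamma$, and hence $\tau(\Phi(r)) \leq 2\gamma$. As $\gamma$ was arbitrary, the state $\tau \circ \Phi$ is completely additive on projections, and therefore normal. For $x \in \M^\omega$, the bounded net $E_P(x)$ converges weak* to $E(x)$ by \eqref{pinch}, while $\Phi(E_P(x)) = \Phi(x)$. Thus $\tau(\Phi(x)) = \tau(E(x))$. Replacing $x$ by $xd$, with $d \in \D^\omega$ arbitrary, gives $\Phi = E$.
\end{proof}

\section{Conclusion}

We end with a comment on the hypotheses and a question.

\begin{remark}
In Section \ref{W section}, separability was used only to choose the states $\phi_j$, and only in one nonzero corner of $\D p$. If $\D$ is merely countably generated, then the support of any normal state on $\D p$ gives a corner with separable predual. So Theorem \ref{main} (i) holds for all countably generated abelian $\D$. For MASAs in semifinite algebras this is contained in \cite[Thm.~4.6]{AS}.
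\end{remark}

\subsection{A Question}

Proposition \ref{concentrate} has no separability hypothesis, so it also applies to the inclusions of Theorem \ref{main} (ii). Thus concentrated extensions alone do not produce a second expectation. If $\D$ satisfies \eqref{standing} and the expectation onto it is unique, must $\D_*$ have density character at least $2^{\aleph_0}$?

\end{document}
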